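\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Morse--Smale dynamics in discrete oscillator networks:\\
non-symmetric couplings, rings and stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the torus maps $z\mapsto z+hL\sin z$ that govern phase differences in
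discrete networks of identical oscillators. Buescu, D'Aniello and Oliveira
proved that these maps are Morse--Smale on an optimal interval of $h$ when $L$
is symmetric, nonsingular and weakly diagonally dominant. We remove symmetry,
replace the sine by arbitrary normalised unimodal odd laws, and treat singular
irreducible matrices on their invariant tori. As a consequence, the ring of $N$
identical oscillators is Morse--Smale if and only if $4\nmid N$, both in
continuous time and on the whole interval of $h$ where its map is invertible.
We then go beyond diagonal dominance: the unit-weight star with $N$ leaves is
Morse--Smale for every $N$ throughout the optimal interval $0<h<1/(N+1)$, which
answers a question of the same authors. Conversely, the constant in the
dominance condition cannot be improved, and almost all unit-weight trees fail
to be Morse--Smale for every $h$.
\end{abstract}

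\section{Introduction}

Identical phase oscillators with odd reciprocal interactions form a gradient
system \cite{DB}. Their convergence is therefore well understood, but
structural stability also requires stable and unstable manifolds to meet
transversely, and a potential does not guarantee this. For the all-to-all
Kuramoto flow, the global structure is described by Dai, Fiedler and
L\'opez-Nieto \cite{DFL} and by Burns, Malajovich, Pugh, Rajapakse and Smale
\cite{BMPRS}. In discrete models of Huygens synchronisation \cite{OM}, the step
$h$ is a physical quantity, so one wants results for all $h$ at which the map
is invertible. Buescu and Oliveira \cite{BO} studied the Morse--Smale property
for three clocks.

The closest earlier work is that of Buescu, D'Aniello and Oliveira \cite{BDO}.
Their Theorem~4.1 states that $z\mapsto z+hK\sin z$ is Morse--Smale for
$0<h<1/\lambda_{\max}(K)$ if $K$ is symmetric, nonsingular and weakly
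diagonally dominant. Their Theorem~4.6 treats $KA$, with $A$ positive and
diagonal, when both $K$ and $KA$ are dominant. Among unit-weight graphs, these
results reach the paths and the star with three leaves. Rings give a singular
matrix and larger stars violate dominance, so neither is covered. The larger
stars and a continuous-time criterion are among the open questions of
\cite{BDO}.

Our first main result, Theorem~\ref{thm:criterion}, is a criterion that needs
no symmetry. If $L$ is any nonsingular matrix that is weakly diagonally
dominant by rows, then $z\mapsto z+hL\sin z$ is Morse--Smale whenever it is a
diffeomorphism. The sine may be replaced by a different unimodal law in each
coordinate. If $L$ is singular and irreducible, the sinusoidal map is
Morse--Smale on a compact invariant leaf exactly when its fixed points there
are non-degenerate. Both statements also hold for the flows. They contain the
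two criteria of \cite{BDO}, cover non-reciprocal chains, and show that the ring
of $N$ oscillators is Morse--Smale precisely when $4\nmid N$. We keep the
invariant slabs of \cite{BDO}, but replace their maximum principle by a
monotone signed $\ell^1$ functional, in the spirit of Kato's inequality
\cite{Kato}.

Our second main result, Theorem~\ref{thm:star}, settles the stars. With $N$
leaves, the off-diagonal entries in a row add up to $(N-1)/2$ times the
diagonal entry, and the slabs are no longer invariant. Nevertheless the map is
Morse--Smale on the whole interval $0<h<1/(N+1)$. In continuous time the leaves
move by M\"obius transformations, as in Watanabe--Strogatz theory
\cite{WS,MMS}. The discrete map loses this structure. Our proof uses instead an
invariant cone for the adjoint equation, which confines its first Fourier
moments.

In the opposite direction, we adapt the invariant-circle obstruction of
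\cite{BDO} to show that no uniform relaxation of dominance is possible, that
weighted paths need not be Morse--Smale, and that almost all unit-weight trees
are not. We do not decide whether generic weights make every tree
Morse--Smale.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:criterion} proves
the criterion, and Section~\ref{sec:rings} applies it to chains and rings.
Section~\ref{sec:stars} treats stars, Section~\ref{sec:obstructions} gives the
counterexamples, and Section~\ref{sec:conclusions} concludes.

\section{Reduced maps and the adjoint equation}
\label{sec:prelim}

Let $\T=\R/2\pi\mathbb Z$ and $\one=(1,\dots,1)^T$. Scalar functions act on
vectors componentwise. On a connected graph with incidence matrix $B$ and
diagonal weight matrix $A$, the sinusoidal network map is
$\theta\mapsto\theta+hBA\sin(B^T\theta)$. The edge differences $z=B^T\theta$
obey
\[
 z\longmapsto z+hB^TBA\sin z .
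\]
We call this the \emph{reduced map}. For a tree, $z$ ranges over a full torus
and $B^TB$ is positive definite. For a graph with cycles, $z$ ranges over a
subtorus.

We consider more generally
\begin{equation}\label{eq:G}
 G(z)=z+hL\mathbf g(z),\qquad z\in\T^N,\quad h>0,\quad
 \mathbf g(z)=(g_1(z_1),\dots,g_N(z_N))^T,
\end{equation}
where $L=(l_{ij})$ is a real matrix. Put $D(z)=\diag(g_i'(z_i))$, so that
$DG=I+hLD$, and let $E$ be the range of $L$. A \emph{leaf} is the image in
$\T^N$ of a translate of $E$. Each leaf is mapped into itself. A fixed point
$p$ is \emph{non-degenerate} if $LD(p)$ is injective on $E$. If $L$ is
nonsingular, the only leaf is $\T^N$.

A diffeomorphism is \emph{Morse--Smale} if its nonwandering set is a finite set
of hyperbolic periodic points whose stable and unstable manifolds meet
transversely. Such maps are structurally stable \cite{PS}. We use two standard
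lemmas. The first is due to Palmer \cite{Palmer}; a proof is also given in
\cite[Lemma~4.3]{BDO}.

\begin{lemma}[Adjoint criterion]\label{lem:adjoint}
Let $(z_n)_{n\in\mathbb Z}$ be an orbit of a torus diffeomorphism $G$, running
from a hyperbolic fixed point $p$ to a hyperbolic fixed point $q$. A solution
of $\eta_n=DG(z_n)^T\eta_{n+1}$ tends to zero as $n\to-\infty$ exactly when it
annihilates $T_{z_n}W^u(p)$, and as $n\to+\infty$ exactly when it annihilates
$T_{z_n}W^s(q)$. Thus the intersection is transverse if and only if no nonzero
solution decays at both ends.
\end{lemma}

A covector $\eta$ on a leaf is a vector modulo $E^\perp=\ker L^T$, so it is
faithfully represented by $\xi=L^T\eta$. In this variable the adjoint equation
of \eqref{eq:G} is
\begin{equation}\label{eq:xi}
 \xi_n=(I+hL^TD(z_n))\,\xi_{n+1}.
\end{equation}

\begin{lemma}[Gradient-like maps]\label{lem:gradientlike}
Suppose that a torus diffeomorphism $G$ has finitely many fixed points, all
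hyperbolic, and that a continuous function $V$ satisfies $V(G(z))<V(z)$ at all
other points.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The nonwandering set is the fixed set, and every orbit converges in both
time directions.
\item Suppose that $x_k\in W^u(p)$ converges to $x$ in the torus, but has no
subsequence converging in the manifold $W^u(p)$. Then there is a chain
$p\to p_1\to\dots\to p_r$ of heteroclinic orbits, $r\ge1$, with
$x\in W^u(p_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-fixed point has a neighbourhood $U$ with $\sup_{G(U)}V<\inf_UV$, and so
is wandering. Hence orbits accumulate only at fixed points and their steps tend
to zero. Finiteness of the fixed set gives convergence.

For (ii), write $x_k=G^{n_k}(y_k)$ with $y_k$ in a compact fundamental domain
of $W^u(p)\setminus\{p\}$. Then $n_k\to+\infty$. Along a subsequence, $y_k$
tends to a point whose orbit converges to some $p_1$. The orbit segments from
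$y_k$ to $x_k$ spend longer and longer times near $p_1$. Either they end there
or within a bounded time of leaving, and then $x\in W^u(p_1)$, or we repeat the
argument from their exit points, which accumulate on
$W^u(p_1)\setminus\{p_1\}$. The process stops because $V$ decreases.
\end{proof}

\section{A matrix criterion for non-symmetric and singular couplings}
\label{sec:criterion}

We call $L$ \emph{dominant} if
\begin{equation}\label{eq:dom}
 l_{ii}>0\quad\text{and}\quad l_{ii}\ge\sum_{j\ne i}|l_{ij}|,
 \qquad i=1,\dots,N .
\end{equation}
A smooth odd $2\pi$-periodic function $g$ is a \emph{unimodal law} if, for some
$\zeta\in(0,\pi)$, we have $g'>0$ on $(-\zeta,\zeta)$, $g'<0$ on
$(\zeta,2\pi-\zeta)$ and $g(\zeta)=1$. Then $|g|\le1$, and $g$ vanishes only at
$0$ and $\pi$. We write $\zeta_i$ for the point associated with $g_i$. Finally,
the \emph{sign-real spectral radius} \cite{Rohn,Rump} is
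\[
 \rho_0(L)=\max\{|\lambda|:\ \lambda\text{ is a real eigenvalue of }LS,\
 S=\diag(\pm1)\}.
\]

\begin{theorem}[Matrix criterion]\label{thm:criterion}
Let $L$ be dominant and let $g_1,\dots,g_N$ be unimodal laws. Suppose that the
map $G$ in \eqref{eq:G} is a local diffeomorphism of $\T^N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $L$ is nonsingular, then $G$ is a Morse--Smale diffeomorphism with
nonwandering set $\{0,\pi\}^N$. The unstable dimension of a fixed point is its
number of zero coordinates, and almost every orbit converges to $\pi\one$.
Moreover, $G$ is topologically conjugate to a product of $N$ north--south maps
of the circle.
\item If $L$ is singular and irreducible and $g_i=\sin$ for all $i$, then the
restriction of $G$ to a compact leaf is a Morse--Smale diffeomorphism if and
only if all fixed points on that leaf are non-degenerate.
\end{enumerate}
For the sine law, $G$ is a local diffeomorphism of $\T^N$ if and only if
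$0<h<1/\rho_0(L)$.
\end{theorem}

If $L=KA$, with $K$ positive semidefinite and $A$ positive diagonal, then $LS$
has the spectrum of $K^{1/2}ASK^{1/2}$, and so
$\rho_0(L)=\lambda_{\max}(A^{1/2}KA^{1/2})$. Part (i) therefore contains
Theorems~4.1 and~4.6 of \cite{BDO}, with the same intervals. It also shows that
the dominance of $K$ assumed in the latter is unnecessary.

The proof rests on three lemmas, in which the hypotheses of (i) or (ii) are in
force. At the point $(\zeta_1,\dots,\zeta_N)$ we have $D=0$, so $\det DG>0$
everywhere. Varying only the $i$th coordinate of this point gives
\begin{equation}\label{eq:diagpos}
 1+hl_{ii}g_i'>0,\qquad i=1,\dots,N .
\end{equation}
Being a covering map homotopic to the identity, $G$ is a diffeomorphism, and
its inverse preserves each leaf. The first lemma is the slab argument of
\cite[Lemma~4.2]{BDO}.

\begin{lemma}[Invariant slabs]\label{lem:slabs}
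Each set $\{z:g_i'(z_i)\le0\}$ is forward invariant.
\end{lemma}

\begin{proof}
By \eqref{eq:diagpos}, the map $s\mapsto s+hl_{ii}g_i(s)$ sends
$[\zeta_i,2\pi-\zeta_i]$ onto $[\zeta_i+hl_{ii},2\pi-\zeta_i-hl_{ii}]$. By
\eqref{eq:dom}, the other coordinates contribute at most $hl_{ii}$ in absolute
value.
\end{proof}

Although $G$ need not be a gradient step, it has a Lyapunov function. Let
$\Phi_i$ be a periodic primitive of $-g_i$.

\begin{lemma}[Descent and hyperbolicity]\label{lem:descent}
There are $w_i>0$ and $c>0$ such that $V(z)=\sum_iw_i\Phi_i(z_i)$ satisfies
\begin{equation}\label{eq:descent}
 V(G(z))\le V(z)-c\,\|L\mathbf g(z)\|^2 .
\end{equation}
A non-degenerate fixed point $p$ is hyperbolic in its leaf. Its unstable
dimension is the index of the form $H(v)=-\sum_iw_ig_i'(p_i)v_i^2$ on $E$.
\end{lemma}

\begin{proof}
By \eqref{eq:diagpos}, there is $\gamma\in(0,1)$ with
$hl_{ii}\Phi_i''\le\gamma$ for all $i$. With $u=\mathbf g(z)$, Taylor's formula
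gives $V(G(z))-V(z)\le-hq_w(u)$, where
\[
 q_w(u)=\sum_iw_i\Bigl(u_i(Lu)_i-\frac{\gamma}{2l_{ii}}(Lu)_i^2\Bigr).
\]
Suppose first that $L$ is irreducible, and write $L=\diag(l_{ii})(I-P)$. The
matrix $|P|=(|p_{ij}|)$ has row sums at most one. By the Perron--Frobenius
theorem there is a positive vector $\nu$ with $\nu^T|P|\le\nu^T$. For
$w_i=\nu_i/l_{ii}$,
\[
 2q_w(u)=\sum_i\nu_i\bigl(u_i^2-(Pu)_i^2\bigr)
 +(1-\gamma)\sum_i\nu_i(u-Pu)_i^2 .
\]
The first sum is nonnegative because $(Pu)_i^2\le\sum_j|p_{ij}|u_j^2$. This
proves \eqref{eq:descent}.

If $L$ is nonsingular and reducible, we show by induction on $N$ that $q_w$ can
be made positive definite. After a permutation,
$L=\left(\begin{smallmatrix}L_1&0\\ *&L_2\end{smallmatrix}\right)$ with $L_1$
and $L_2$ nonsingular and dominant. Let $w^1,w^2$ be weights for these blocks.
The weights $(w^1,\epsilon w^2)$ give a form $q_1(u_1)+\epsilon q_2(u_1,u_2)$
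in which $q_1$ and $q_2(0,\cdot)$ are positive definite. This form is positive
definite for small $\epsilon>0$.

By \eqref{eq:descent}, the fixed points are the zeros of $L\mathbf g$. Let $p$
be a non-degenerate one, and expand \eqref{eq:descent} at $p$ along $E$. At
first order, $\nabla V(p)$ annihilates $LD(p)E=E$. At second order, with
$J=DG(p)$,
\[
 H(Jv)-H(v)\le-2c\,\|LD(p)v\|^2<0,\qquad v\in E\setminus\{0\}.
\]
The Hermitian extension of this inequality excludes eigenvalues of $J|_E$ on
the unit circle. Summing it along linear orbits shows that $H$ is positive
definite on the stable subspace and negative definite on the unstable one.
\end{proof}

\begin{lemma}[Support of a decaying solution]\label{lem:support}
Let $(z_n)$ be an orbit whose backward limit $p$ has $g_i'(p_i)\ne0$ for all
$i$. Put $c_{i,n}=g_i'(z_{i,n})$, and let $\sigma_{i,n}=1$ if $c_{i,n}>0$ and
$\sigma_{i,n}=-1$ otherwise. Let $\xi$ be a solution of \eqref{eq:xi} that
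decays at both ends, and let $\mathcal I$ be the set of indices $i$ such that
$\xi_{i,n}\neq0$ for some $n$. Then, for each $j\in\mathcal I$, the sign
$\sigma_{j,n}$ does not depend on $n$, and $l_{ji}=0$ for all
$i\notin\mathcal I$.
\end{lemma}

\begin{proof}
Put $b_{i,n}=1+hl_{ii}c_{i,n}>0$ and
$r_{i,n}=h\sum_{j\ne i}|l_{ji}c_{j,n}\xi_{j,n+1}|$. The $i$th row of
\eqref{eq:xi} and the triangle inequality give
\begin{equation}\label{eq:kato}
 \sigma_{i,n}|\xi_{i,n}|\ge\sigma_{i,n}b_{i,n}|\xi_{i,n+1}|-r_{i,n}.
\end{equation}
Let $Q_n=\sum_i\sigma_{i,n}|\xi_{i,n}|$. Summing \eqref{eq:kato} and using
$\sigma_{i,n}c_{i,n}=|c_{i,n}|$, we obtain
\[
 Q_n-Q_{n+1}\ge\sum_i(\sigma_{i,n}-\sigma_{i,n+1})|\xi_{i,n+1}|
 +h\sum_j\Bigl(l_{jj}-\sum_{i\ne j}|l_{ji}|\Bigr)|c_{j,n}\xi_{j,n+1}| .
\]
All terms on the right are nonnegative, by Lemma~\ref{lem:slabs} and
\eqref{eq:dom}. Since $Q_n\to0$ at both ends, $Q_n$ vanishes identically. Thus
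equality always holds in \eqref{eq:kato}, and $\xi_{i,n+1}=0$ whenever
$\sigma_{i,n}\ne\sigma_{i,n+1}$.

Equality in \eqref{eq:kato} propagates zeros. If $\sigma_{i,n}=1$, then
$\xi_{i,n+1}=0$ implies $\xi_{i,n}=0$. If $\sigma_{i,n}=-1$, then $\xi_{i,n}=0$
implies $\xi_{i,n+1}=0$. A sign can only change from $1$ to $-1$, so a
coordinate whose sign changes vanishes at all times. This proves the first
claim.

For $j\in\mathcal I$ there is an $n$ with $c_{j,n}\xi_{j,n+1}\ne0$. This is
clear if the sign is $1$. If it is $-1$, then $\xi_{j,n}\ne0$ for all
sufficiently negative $n$, and $c_{j,n}\to g_j'(p_j)\ne0$. For
$i\notin\mathcal I$, equality in \eqref{eq:kato} gives $r_{i,n}=0$, and hence
$l_{ji}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Part (i).} The fixed points are the points of $\{0,\pi\}^N$, and all are
non-degenerate. Lemmas~\ref{lem:descent} and~\ref{lem:gradientlike} give
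hyperbolicity, the unstable dimensions and the nonwandering set. The stable
manifolds of the fixed points other than $\pi\one$ have measure zero.

Suppose that a nonzero solution of \eqref{eq:xi} decays at both ends along an
orbit from $p$ to $q$. By Lemma~\ref{lem:support}, the coordinates in
$\mathcal I$ evolve autonomously, with the nonsingular dominant matrix
$L_{\mathcal I\mathcal I}$. Their signs do not change, so
$p_{\mathcal I}=q_{\mathcal I}$. Lemma~\ref{lem:descent}, applied to this
subsystem, shows that $z_{\mathcal I,n}$ is constant. Then $\xi_{\mathcal I}$
solves a hyperbolic recurrence with constant coefficients and cannot decay at
both ends. This contradiction proves transversality.

For the conjugacy, first decrease $h$. The map remains a local diffeomorphism,
because the range of each $g_i'$ is an interval containing zero. Once $h$ is
small, shrink the off-diagonal entries of $L$ linearly to zero. The matrices
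along this deformation are strictly dominant, hence nonsingular. We obtain a
path of Morse--Smale maps ending at a product, and structural stability gives
the conjugacy.

\emph{Part (ii).} A degenerate fixed point has multiplier $1$ in the leaf, so
the condition is necessary. Assume that it holds. The fixed points on the leaf
are then isolated and hyperbolic, and Lemma~\ref{lem:gradientlike} applies.

If $Lk=0$ and $|k_i|$ is maximal, then \eqref{eq:dom} forces $|k_j|=|k_i|$
whenever $l_{ij}\ne0$; this is Taussky's argument \cite{Taussky}. By
irreducibility, $\ker L$ is spanned by a vector $k$ with entries $\pm1$. At a
fixed point $p$ we thus have $\sin p=ak$ and $|\cos p_i|=\sqrt{1-a^2}$ for all
$i$. Non-degeneracy gives $|a|<1$.

Suppose again that a nonzero solution decays at both ends along an orbit from
$p$ to $q$, and write $\sin q=a'k$. Lemma~\ref{lem:support} and irreducibility
show that no sign changes. Put $S=\diag(\sigma_i)$. Each step in coordinate $i$
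has length at most $2hl_{ii}<2<\pi$, so a lift of the orbit stays in a single
product of intervals of length $\pi$ on which the sines are monotone. Its
limits satisfy
\[
 q-p=(\arcsin a'-\arcsin a)\,Sk\in E .
\]
But $LD(p)Sk=\sqrt{1-a^2}\,Lk=0$, so non-degeneracy gives $q=p$. By
\eqref{eq:descent} the orbit is constant, and the decaying solution contradicts
hyperbolicity.

\emph{The interval.} For the sine law, $D(z)$ ranges over all diagonal matrices
with entries in $[-1,1]$. If $h\rho_0(L)<1$, then $\det(I+thLS)\ne0$ for
$0\le t\le1$, so $\det(I+hLS)>0$ for every $S=\diag(\pm1)$. The determinant is
affine in each entry of $D$, so it is positive for all $D$. Conversely, if $LS$
has a real eigenvalue $\lambda$ with $h|\lambda|\ge1$, then $I+hLD$ is singular
for $D=-S/(h\lambda)$.
\end{proof}

\begin{corollary}[Continuous time]\label{cor:flow}
For $L$ and $g_i$ as in Theorem~\ref{thm:criterion}\textup{(i)}, the flow of
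$\dot z=L\mathbf g(z)$ is Morse--Smale. In the setting of \textup{(ii)}, it is
Morse--Smale on a compact leaf if and only if its equilibria there are
non-degenerate.
\end{corollary}

\begin{proof}
The closed slabs are forward invariant, since the flow is a limit of the maps
\eqref{eq:G} as $h\to0$. With the weights of Lemma~\ref{lem:descent} for one
small $h$, we have $\dot V\le-q_w(\mathbf g)\le-c'\|L\mathbf g\|^2$ for some
$c'>0$. Expanding this at an equilibrium gives hyperbolicity as before.

Apply Lemma~\ref{lem:adjoint} to the time-one map. The adjoint equation is
$\dot\xi=-L^TD\xi$, and \eqref{eq:kato} becomes, almost everywhere,
\[
 \sigma_i\frac{d}{dt}|\xi_i|\le-l_{ii}|c_i\xi_i|+\sum_{j\ne i}|l_{ji}c_j\xi_j| .
\]
Thus $\sum_i\sigma_i|\xi_i|$ is non-increasing, including at sign changes. For
a solution decaying at both ends, equality holds almost everywhere and $\xi_i$
vanishes where $\sigma_i$ changes. By Gronwall's inequality, zeros of $\xi_i$
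propagate backwards while $\sigma_i=1$ and forwards while $\sigma_i=-1$. The
rest of the proofs of Lemma~\ref{lem:support} and Theorem~\ref{thm:criterion}
is unchanged.
\end{proof}

\section{Chains and rings}
\label{sec:rings}

We first let the two directions of each link have different strengths.

\begin{corollary}[Non-reciprocal chains]\label{cor:chain}
Consider the chain
\[
 \theta_i\longmapsto\theta_i+ha_i\sin(\theta_i-\theta_{i+1})
 +hb_i\sin(\theta_i-\theta_{i-1}),\qquad i=1,\dots,N+1,
\]
where $a_1,\dots,a_N>0$, $b_i\ge0$ and $b_1=a_{N+1}=0$. If $a_i-b_i$ is
non-increasing in $i$, then the reduced map is Morse--Smale whenever it is a
diffeomorphism.
\end{corollary}

\begin{proof}
In the coordinates $z_i=\theta_{i+1}-\theta_i$,
\[
 (Lu)_i=(a_i+b_{i+1})u_i-a_{i+1}u_{i+1}-b_iu_{i-1},
\]
so the hypothesis is \eqref{eq:dom}. If $Lu=0$, then $a_iu_i-b_iu_{i-1}$ has
the same value $c$ for $i=1,\dots,N+1$. If $c\ne0$, the first $N$ equations
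give every $u_i$ the sign of $c$, which contradicts the last. So $c=0$, and
then $u=0$. Theorem~\ref{thm:criterion}(i) applies.
\end{proof}

This includes all chains with uniform asymmetric coupling, even unidirectional
ones. For $b_{i+1}=a_i$ it reduces to the concave weights of
\cite[Corollary~5.6]{BDO}.

The equilibria of a ring are well known, and large rings have several stable
twisted states \cite{WSG}. The next result determines when the whole phase
portrait is Morse--Smale. The case $N=3$ is the subject of \cite{BO}.

\begin{corollary}[Rings]\label{cor:ring}
Consider the unit-weight ring of $N\ge3$ oscillators with law $\sin$ or
$-\sin$. Put $\Lambda=4$ for even $N$ and $\Lambda=2+2\cos(\pi/N)$ for odd $N$.
The reduced map is a Morse--Smale diffeomorphism if and only if
\[
 4\nmid N\qquad\text{and}\qquad0<h<1/\Lambda .
\]
The reduced flow is Morse--Smale if and only if $4\nmid N$.
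\end{corollary}

\begin{proof}
Orient the edges cyclically. Then $L=B^TB$ is the circulant matrix with
$(Lu)_i=2u_i-u_{i-1}-u_{i+1}$. It is dominant and irreducible, with kernel
$\R\one$, range $E=\one^\perp$ and $\rho_0(L)=\lambda_{\max}(L)=\Lambda$. The
reduced phase space is the leaf $\sum_iz_i\equiv0\pmod{2\pi}$. For the law
$-\sin$, translation by $\pi\one$ gives the map with law $\sin$ on the leaf
$\sum_iz_i\equiv N\pi$.

At a fixed point, all $\sin z_i$ have a common value $a$. The point is
degenerate when some nonzero $v\perp\one$ has $D(z)v\in\R\one$. This happens
exactly when $|a|=1$, or when precisely half of the cosines are positive. In
both cases $\sum_iz_i\equiv\pm N\pi/2$, which on either leaf forces $4\mid N$.
Conversely, if $4\mid N$, then $\frac\pi2\one$ is a degenerate fixed point of
the leaf. Theorem~\ref{thm:criterion}(ii) and Corollary~\ref{cor:flow} give the
assertions for $h<1/\Lambda$ and for the flow.

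Now let $h\ge1/\Lambda$. The leaf contains a point at which $LD$ has the
eigenvalue $-\Lambda$. One can take $\pi\one$, except for odd $N$ and the law
$\sin$. In that case $\Lambda$ is a double eigenvalue of $L$, so it has an
eigenvector $v$ with $v_1=0$, and $LDv=-\Lambda v$ at $(0,\pi,\dots,\pi)$. At
this point the derivative on $E$ has a nonpositive eigenvalue. At a maximum of
$\sum_i\cos z_i$ on the leaf, all its eigenvalues are at least one. They are
real everywhere, so the smallest one vanishes somewhere, and the map is not a
diffeomorphism.
\end{proof}

\section{Stars with any number of leaves}
\label{sec:stars}

For the unit-weight star with $N$ leaves, the reduced map is
\begin{equation}\label{eq:starmap}
 G(z)=z+hK\sin z,\qquad K=I+\one\one^T,\qquad\lambda_{\max}(K)=N+1 .
\end{equation}

\begin{theorem}[All stars]\label{thm:star}
For every $N\ge1$, the map \eqref{eq:starmap} is a Morse--Smale diffeomorphism
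if and only if $0<h<1/(N+1)$.
\end{theorem}

Translation by $\pi\one$ gives the same result for the law $-\sin$. By
structural stability, every graph with a vertex adjacent to all others then
carries an open set of Morse--Smale weights.

We take the following facts from \cite[Section~3 and Corollaries~5.2, 5.3]{BDO}.
For $h\ge1/(N+1)$, the map is not a local diffeomorphism. For smaller $h$ it is
a diffeomorphism, and $\sum_i\cos z_i$ decreases strictly off the fixed set
$\{0,\pi\}^N$. Each fixed point is hyperbolic, with positive multipliers and
with unstable dimension equal to its number of zero coordinates. Only
transversality remains to be proved. Since $K$ is dominant for $N\le3$, we
assume from now on that
\[
 N\ge4,\qquad\kappa=Nh,\qquad\kappa+h<1 .
\]
In particular, $h<1/5$, $\kappa h\le0.16$ and $1/(1-h)\le1+1/N$.

\subsection{An invariant cone}

Write $\av v=N^{-1}\sum_iv_i$. Products and inequalities of vectors are taken
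componentwise, and scalars are identified with constant vectors. Put
\[
 f(t)=t+h\sin t,\qquad\psi(t)=\sin t+\tfrac h2\sin t\cos t .
\]
Along an orbit let $c_n=\cos z_n$, $\omega_n=\kappa\av{\sin z_n}$ and
$X_n=\kappa\av{c_n}$. Then
\[
 z_{n+1}=f(z_n)+\omega_n,\qquad\omega_n^2+X_n^2\le\kappa^2 .
\]
For a solution of \eqref{eq:xi}, define
\[
 m_n=\av{\xi_n},\qquad\alpha_n=-\av{c_n\xi_{n+1}},\qquad
 \mu_n=-\av{c_n\xi_n},\qquad\Sigma_n=-\av{\psi(z_n)\xi_{n+1}} .
\]
The adjoint equation and two of its consequences are
\begin{gather}
 \xi_n=(1+hc_n)\xi_{n+1}-\kappa\alpha_n,\label{eq:staradj}\\
 m_{n+1}=m_n+(\kappa+h)\alpha_n,\qquad
 (1+X_n)\alpha_n=\mu_n+h\av{c_n^2\xi_{n+1}}.\label{eq:moments}
\end{gather}
In continuous time, $\av{\xi\sin z}$ would be conserved. We use
$\Sigma_n+\frac12\omega_n\alpha_n$ as its discrete substitute. With
$X^-=\max(-X,0)$, put
\[
 \varepsilon_n=\frac14+\frac1{2N}+\frac12X_n^- ,
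\]
and consider the conditions
\begin{equation}\label{eq:cone}
 \xi_{n+1}>0,\qquad\mu_n\ge0,\qquad
 \bigl|\Sigma_n+\tfrac12\omega_n\alpha_n\bigr|
 \le\tfrac12|\omega_n|\alpha_n+\varepsilon_nhm_{n+1}.
\end{equation}
By \eqref{eq:moments}, they imply $\alpha_n\ge0$ and $m_{n+1}\ge m_n$.

\begin{proposition}[Invariant cone]\label{prop:cone}
Along any orbit, if \eqref{eq:cone} holds at time $n$, then it holds at time
$n+1$.
\end{proposition}

The proof needs four scalar estimates.

\begin{lemma}\label{lem:scalar}
For $t\in\R$, put $u=f(t)$, $\lambda=1+h\cos u$ and
\[
 \varrho=\cos t-\cos u,\qquad\delta=\psi(t)-\sin u,\qquad
 R=\lambda\delta+\tfrac h2\sin u\cos u .
\]
Then
\[
 \varrho\ge h\bigl(1-\tfrac h2\bigr)\sin^2t,\qquad
 \lambda\varrho\ge0.7h\sin^2u,\qquad
 |\delta|\le\frac{h}{4(1-h)},\qquad|R|\le\frac{h^3}8 .
\]
\end{lemma}

\begin{proof}
Let $S=\sin t$, $C=\cos t$ and $d=u-t=hS$. The points $\vartheta_j$ below lie
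between $t$ and $u$. Taylor's formula gives
$\varrho=hS^2(1+\frac h2\cos\vartheta_1)$, which is the first bound. Next,
$\sin u=(1+h\cos\vartheta_2)S$, and $1+h\cos\vartheta_2$ is at most $1.2$ and
at most $\lambda+h^2\le1.05\lambda$. Hence $\sin^2u\le1.26\lambda S^2$, and the
second bound follows from $0.9/1.26>0.7$.

We also have $\delta=-\frac d2C+\frac{d^2}2\sin\vartheta_3$, so
\[
 |\delta|\le\tfrac h2\bigl(|SC|+hS^2\bigr)
 \le\tfrac h4\bigl(h+\sqrt{1+h^2}\bigr)\le\frac h{4(1-h)} .
\]
Finally, by the error formula for the trapezoidal rule and Taylor's formula,
\begin{align*}
 R&=\bigl[S-\sin u+\tfrac d2(C+\cos u)\bigr]
   +\tfrac h2\cos u\,\bigl[S+dC-\sin u\bigr]\\
  &=\tfrac1{12}h^3S^2\,(3\cos u\sin\vartheta_3-S\cos\vartheta_4).
\end{align*}
The last bracket equals
$2S\cos u+3\cos u(\sin\vartheta_3-S)+S(\cos u-\cos\vartheta_4)$. Its absolute
value is at most $|S|\bigl((2+3h)|\cos u|+h|S|\bigr)\le2.6|SC|+0.72S^2$. Since
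$|S^3C|\le S^2C^2+S^4/4$, we get
$12|R|/h^3\le2.6S^2-1.23S^4\le1.37$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Drop the index $n$ from $\omega,X,\alpha,\mu,\Sigma,\varepsilon$, and use
primes for their values at time $n+1$. Put
\[
 t=z_n,\quad u=f(t),\quad c=\cos(u+\omega),\quad s=\sin(u+\omega),\quad
 \xi=\xi_{n+1},\quad\xi'=\xi_{n+2},
\]
and $m=\av\xi$, $m'=\av{\xi'}$. Thus $\xi=(1+hc)\xi'-\kappa\alpha'$. The
reflection $z\mapsto-z$ changes the signs of $\omega$ and $\Sigma$ and
preserves \eqref{eq:cone}, so we may assume $0\le\omega<1$. The last hypothesis
then reads
\begin{equation}\label{eq:hyp}
 \Sigma\le\varepsilon hm,\qquad\Sigma+\omega\alpha\ge-\varepsilon hm .
\end{equation}
We shall prove that $\mu'\ge0$, $\xi'>0$, $\alpha'\ge0$ and
\begin{equation}\label{eq:goal}
 \Sigma'\le\varepsilon'hm',\qquad\Sigma'+\omega'\alpha'\ge-\varepsilon'hm' .
\end{equation}
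These give \eqref{eq:cone} at time $n+1$, whatever the sign of $\omega'$.

Write $x=\sin\omega$, $y=\cos\omega$ and $\tau=\tan(\omega/2)$. Then
\[
 1-y=x\tau,\qquad y\ge0.54,\qquad\tau\le0.547\omega,\qquad
 |c-\cos u|\le2\sin(\omega/2)\le1.14x .
\]
The quantities $\lambda,\varrho,\delta,R$ are those of Lemma~\ref{lem:scalar},
taken componentwise.

\smallskip\emph{Step 1: the sign of $\mu'$.}
Since $c=y(\cos t-\varrho)-x(\psi(t)-\delta)$,
\[
 \mu'=y\bigl(\alpha+\av{\varrho\xi}\bigr)-x\bigl(\Sigma+\av{\delta\xi}\bigr).
\]
By \eqref{eq:moments}, $\alpha\ge h\av{\xi\cos^2t}/(1+X)$. With
$\beta=\frac12+\frac3{4N}$, Lemma~\ref{lem:scalar} and \eqref{eq:hyp} give
\begin{equation}\label{eq:mu}
 \mu'\ge hm\Bigl[y\min\Bigl\{\frac1{1+X},\,1-\frac h2\Bigr\}
 -x\Bigl(\beta+\frac{X^-}2\Bigr)\Bigr].
\end{equation}
The function $(1-\omega\cot\omega)/\omega^2$ increases on $(0,1]$, so
$1-0.36\omega^2\le\omega\cot\omega\le1$. The first entry of the minimum is
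relevant only for $X>0$. Hence the bracket is nonnegative if both
\[
 0.36\omega^2+\beta\omega|X|+\beta\omega
 \qquad\text{and}\qquad
 0.36\omega^2+\tfrac12\omega|X|+\beta\omega+\tfrac h2
\]
are at most one. Put $\nu=1/(N+1)\le1/5$, so that $h<\nu$ and
$\omega^2+X^2\le(1-\nu)^2$. We have
\[
 0.36\omega^2+\tfrac12\omega|X|\le0.49(\omega^2+X^2),\qquad
 \beta\omega\le\tfrac12+\tfrac\nu4,\qquad
 \tfrac3{4N}\omega|X|\le\tfrac38\nu .
\]
Both expressions are therefore at most
$0.49(1-\nu)^2+\frac12+\frac34\nu<1$. Thus $\mu'\ge0$. Since the minimum is at
least $\frac12$ and $\beta+X^-/2\le1.19$, \eqref{eq:mu} also gives
$\mu'\ge hm(\frac12-\frac32x)$.

\smallskip\emph{Step 2: positivity.}
From $\xi'=(\xi+\kappa\alpha')/(1+hc)$ we obtain
\[
 \Bigl(1+\kappa\Bigl\langle\frac c{1+hc}\Bigr\rangle\Bigr)\alpha'
 =\mu'+h\Bigl\langle\frac{c^2\xi}{1+hc}\Bigr\rangle .
\]
The coefficient of $\alpha'$ lies in $(0,2)$, because $\kappa<1-h$. Hence
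$\alpha'\ge\mu'/2\ge0$ and $\xi'>0$, and
\begin{equation}\label{eq:alpha}
 \alpha'\ge hm\bigl(\tfrac14-\tfrac34x\bigr),\qquad m\le m'\le m+\alpha' .
\end{equation}

\smallskip\emph{Step 3: growth of $\varepsilon$.}
Put $\gamma=y(X')^--X^-$. We claim that
\begin{equation}\label{eq:gamma}
 \gamma\ge0,\qquad\text{and}\qquad
 \gamma\ge x\,(0.495-0.91|X|)\quad\text{if }\omega\ge0.7 .
\end{equation}
In particular, $\varepsilon'\ge\varepsilon$. Indeed,
\[
 c-\cos(t+\omega)=-y\varrho-x(\sin u-\sin t)
 \le h\bigl(x|\sin t|-0.9y\sin^2t\bigr)\le\frac{hx^2}{3.6y}.
\]
So $X'\le yX-x\omega+\kappa hx^2/(3.6y)$, and
\[
 \gamma\ge xy\omega-y^2X-X^--\kappa hx^2/3.6 .
\]
Here $y^2X+X^-$ equals $y^2X$ for $X\ge0$ and $x^2|X|$ for $X<0$. If $X\ge0$,
then $\gamma\ge0$ by definition. If $X<0$, then
$|X|\le\sqrt{\kappa^2-\omega^2}\le\kappa y$, and so
$\gamma\ge x^2\bigl(y(1-\kappa)-h/3.6\bigr)\ge0$. For $0.7\le\omega\le1$ we
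have $y\omega\ge0.535$ by concavity, $\max(x,y^2/x)\le0.91$ and
$\kappa hx/3.6\le0.04$. This proves \eqref{eq:gamma}.

\smallskip\emph{Step 4: the first inequality in \eqref{eq:goal}.}
Using $ys=\sin u+xc$ and $\xi=(1+hc)\xi'-\kappa\alpha'$, we find
\[
 y\Sigma'-\Sigma=\av{F\xi'}+\alpha'\bigl(x-\kappa\av{\psi(t)}\bigr),\qquad
 F=(1+hc)\psi(t)-\sin u-\tfrac h2ysc .
\]
Also $\kappa\av{\psi(t)}\ge\omega-h\kappa/4\ge x-h\kappa/4$. We have
$F=R+h\delta(c-\cos u)+hF_0$, where
\[
 F_0=c\sin u-\tfrac12\sin u\cos u-\tfrac12ysc
 =-\tfrac x2+\tfrac14\operatorname{Im}
 \bigl[e^{2\mathrm iu}(2e^{\mathrm i\omega}-1-ye^{2\mathrm i\omega})\bigr].
\]
The factor in parentheses has modulus
$(1-y)|2+y+\mathrm ix|=(1-y)\sqrt{5+4y}$. Since $|\delta|\le1/(4N)$,
\[
 \frac Fh\le\frac{h^2}8+\frac{0.285x}N-\frac x2+\frac{1-y}4\sqrt{5+4y}.
\]
Now use \eqref{eq:hyp}, the identity $m=m'-(\kappa+h)\alpha'$, and
$\varepsilon(\kappa+h)-\kappa/4\ge3h/4$. They give
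\begin{equation}\label{eq:upper}
 \frac yh\,(\Sigma'-\varepsilon'hm')
 \le m'\Bigl(\frac{h^2}8-\Gamma\Bigr)-\frac34h\alpha',
\end{equation}
where
\[
 \Gamma=x\Bigl[\frac12-\frac\tau4\bigl(1+\sqrt{5+4y}\bigr)-\frac\tau{2N}
 -\frac{0.285}N\Bigr]+\frac\gamma2 .
\]
We show that $\Gamma\ge0.026x$. From
$\sqrt{5+4y}\le3-\frac43\sin^2(\omega/2)$ we get
\[
 \tfrac\tau4\bigl(1+\sqrt{5+4y}\bigr)\le\tfrac23\tau+\tfrac16x\le0.505\omega,
\]
because the middle expression is convex on $[0,1]$. Write $\omega=rN/(N+1)$
with $0\le r\le1$. The square bracket in $\Gamma$ is then at least
\[
 \frac12-0.505r+\frac{0.231r}{N+1}-\frac{0.285}N\ge0.428-0.459r,
\]
since the left side increases with $N$. For $r\le7/8$ this proves the claim, as
$\gamma\ge0$. For $r\ge7/8$ we have $\omega\ge0.7$ and $|X|\le\sqrt{1-r^2}$.
Then \eqref{eq:gamma} and the Cauchy--Schwarz inequality give
\[
 \Gamma/x\ge0.6755-0.459r-0.455\sqrt{1-r^2}\ge0.6755-0.647>0.026 .
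\]
By \eqref{eq:alpha}, the right side of \eqref{eq:upper} is therefore at most
\[
 \tfrac18h^2m-0.026xm-\tfrac12h\alpha'
 \le\bigl(\tfrac38h^2-0.026\bigr)xm\le0 .
\]

\smallskip\emph{Step 5: the second inequality in \eqref{eq:goal}.}
Equation \eqref{eq:staradj} gives
$\Sigma'+\omega'\alpha'=-\av{s\xi}+\frac h2\av{sc\,\xi'}$. Substitute
$s=y(\psi(t)-\delta)+x(\cos t-\varrho)$ in the first term and
$\xi'=(\xi+\kappa\alpha')/(1+hc)$ in the second. Since
$\kappa/(1-h)\le\kappa+h$, we obtain
\[
 \Sigma'+\omega'\alpha'\ge y\Sigma+x\alpha+\av{F_1\xi}
 -\frac h4(\kappa+h)\alpha',\qquad
 F_1=y\delta+x\varrho+\frac{hsc}{2(1+hc)} .
\]
As $x\ge\omega y$, \eqref{eq:hyp} gives $y\Sigma+x\alpha\ge-y\varepsilon hm$.
Moreover, $\varepsilon'm'\ge\varepsilon m+\varepsilon(\kappa+h)\alpha'$ and
$(\varepsilon-\frac14)(\kappa+h)\ge h/(2(1-h))$. Therefore
\begin{equation}\label{eq:lower}
 \Sigma'+\omega'\alpha'+\varepsilon'hm'
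 \ge\bigl\langle\bigl(F_1+(1-y)\varepsilon h\bigr)\xi\bigr\rangle
 +\frac{h^2\alpha'}{2(1-h)} .
\end{equation}
We have $|\lambda/(1+hc)-1|\le1.14x/N$, so Lemma~\ref{lem:scalar} yields
\[
 \frac{\lambda F_1}h\ge-\frac{h^2}8+\frac12(sc-y\sin u\cos u)
 +0.7x\sin^2u-0.072x .
\]
The two middle terms add up to
\[
 x\Bigl[\frac y2\cos^2u+\Bigl(0.7-\frac y2\Bigr)\sin^2u
 -\frac\tau2(1+2y)\sin u\cos u\Bigr].
\]
Since $\lambda\varepsilon\ge\frac14$, it follows that
\[
 \frac\lambda h\bigl(F_1+(1-y)\varepsilon h\bigr)\ge-\frac{h^2}8
 +x\Bigl[\min\Bigl\{\frac y2(1-\tau),\ 0.7-\frac y2(1+\tau)\Bigr\}-0.072\Bigr].
\]
The first entry decreases with $\omega$ and exceeds $0.122$ at $\omega=1$. The
second exceeds $0.137$, because $y(1+\tau)\le1+\tau-2\tau^2\le9/8$. So the
bracket is at least $0.05$. By \eqref{eq:alpha} and $1-h\le\lambda\le1.2$, the
right side of \eqref{eq:lower} is at least
\[
 hm\Bigl[\frac{0.05x}{1.2}-\frac{h^2}{8(1-h)}
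 +\frac{h^2(1-3x)}{8(1-h)}\Bigr]
 =hmx\Bigl[\frac1{24}-\frac{3h^2}{8(1-h)}\Bigr]\ge0 .\qedhere
\]
\end{proof}

\subsection{Unstable manifolds and transversality}

At each step, all leaves are moved by the same circle diffeomorphism
$f+\omega_n$. Two leaves therefore coincide at all times or at none. Since $f$
contracts near $\pi$ and expands near $0$, two leaves coincide if both tend to
$\pi$ in backward time, or if both tend to $0$ in forward time.

For a fixed point $p$, put $\mathcal I(p)=\{i:p_i=\pi\}$. Suppose that
$\mathcal I=\mathcal I(p)$ and its complement $\mathcal J$ are both nonempty.
Then $W^u(p)$ is a hypersurface in the invariant torus $\mathcal T$ on which
the coordinates in $\mathcal I$ have a common value $z_*$. Let $Y$ be the
tangent space of $\mathcal T$. Along orbits in $\mathcal T$, both $K$ and $D$
preserve $Y$ and $Y^\perp$. On $Y^\perp$ they act as $1$ and $\cos z_*$,
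respectively.

\begin{lemma}[The normal solution]\label{lem:normal}
Along an orbit in $W^u(p)$, let $\eta_n\in Y$ be a nonzero adjoint solution
normal to $W^u(p)$. Then $|\av{\eta_n}|$ is positive and non-decreasing in $n$.
In particular, $\one$ is nowhere tangent to $W^u(p)$.
\end{lemma}

\begin{proof}
Put $\xi_n=K\eta_n$. As $n\to-\infty$, the line spanned by $\xi_n$ tends to the
unique eigenline of $I+hKD(p)$ in $Y$ with eigenvalue in $(0,1)$. To identify
it, note that
\[
 \ell\longmapsto-\kappa\Bigl\langle\frac{\cos p}{\ell+h\cos p}\Bigr\rangle
\]
tends to $+\infty$ as $\ell\downarrow h$ and to $0$ as $\ell\to\infty$. Choose
$\ell>h$ at which it equals one. Then $1/(\ell+h\cos p)$ is a positive
eigenvector in $Y$, with eigenvalue $1-\ell<1$. For the corresponding solution
at $p$ we have $\omega=\Sigma=0$, $\alpha>0$ and $\mu=(1-\ell)\alpha>0$. So all
inequalities in \eqref{eq:cone} are strict.

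By continuity, for every sufficiently negative $n$, one of $\pm\xi$ satisfies
\eqref{eq:cone}. By Proposition~\ref{prop:cone}, one of them satisfies it for
all $n$. Thus $|m_n|=(N+1)|\av{\eta_n}|$ is positive and non-decreasing.
\end{proof}

To control the component in $Y^\perp$, we must exclude orbits along which a
leaf passes from $\pi$ to $0$.

\begin{lemma}[Order of connections]\label{lem:order}
If an orbit runs from $p$ to $q$, then $\mathcal I(p)\subseteq\mathcal I(q)$.
\end{lemma}

\begin{proof}
We use downward induction on $|\mathcal I(p)|$. The claim is trivial for the
sink and the source, so let $\mathcal I$, $\mathcal J$ and $\mathcal T$ be as
above. On $W^u(p)$, no leaf in $\mathcal J$ coincides with $z_*$. If $z_*\to0$
along an orbit, all leaves in $\mathcal J$ must therefore tend to $\pi$. So the
only possible exception is $q=\bar p:=p+\pi\one$.

Define $\Pi(z)=(z_j-z_*-\pi)_{j\in\mathcal J}$ on $\mathcal T$. It maps
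$W^u(p)$ into the open cube $\Omega=(-\pi,\pi)^{\mathcal J}$, and
$\Pi(p)=\Pi(\bar p)=0$. The kernel of its derivative is $\R\one$, so
$\Pi:W^u(p)\to\Omega$ is a local diffeomorphism by Lemma~\ref{lem:normal}. We
show that every segment $[0,1]v$, with $v\in\Omega$, lifts to a path in
$W^u(p)$ starting at $p$.

Let $\mathcal T_2\subseteq\mathcal T$ be the invariant two-torus on which the
coordinates in $\mathcal J$ also coincide. It is the preimage under $\Pi$ of
the diagonal, and its fixed points are $p$, $\bar p$, the source and the sink.
The unstable manifold of $p$ in $\mathcal T_2$ is a curve, on which the common
coordinate of $\Pi$ is strictly monotone. Along each branch, this coordinate
tends to a nonzero value attained at a fixed point, hence to $\pm\pi$. So
diagonal segments lift.

Suppose that $v$ is not diagonal and that the lift exists only on $[0,t_0)$,
where $0<t_0\le1$. Let $w$ be an accumulation point of the lift as
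$t\uparrow t_0$, so that $\Pi(w)=t_0v$. The lift has no accumulation point in
the manifold $W^u(p)$, since it would then extend.
Lemma~\ref{lem:gradientlike}(ii), applied in $\mathcal T$, gives a chain
$p\to p_1\to\dots\to p_r$ with $w\in W^u(p_r)$. There are two cases.

If $p_1\ne\bar p$, then $\mathcal I(p_1)\supsetneq\mathcal I$, and the
induction hypothesis gives $\mathcal I(p_r)\supsetneq\mathcal I$. Some leaf in
$\mathcal J$ then coincides with $z_*$ at $w$, contrary to $\Pi(w)\in\Omega$.
If $p_1=\bar p$, then $W^u(p_1)\cap\mathcal T\subseteq\mathcal T_2$. Since the
potential decreases, the chain can continue only to the sink. So
$w\in\mathcal T_2$, contrary to the choice of $v$.

The lifted segments define a continuous section of $\Pi$ over $\Omega$. Its
image is open and closed in the connected manifold $W^u(p)$, so
$\Pi:W^u(p)\to\Omega$ is a diffeomorphism. An orbit in $W^u(p)$ tending to
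$\bar p$ would have $\Pi(z_n)\to0$, and hence would also tend to $p$. This is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Consider a non-constant orbit from $p$ to $q$. If $p$ is the source,
transversality is automatic. Otherwise, let $\eta$ be an adjoint solution
decaying at both ends. Its components in $Y$ and $Y^\perp$ are again such
solutions. The component in $Y$ is normal to $W^u(p)$ by
Lemma~\ref{lem:adjoint}, so it vanishes by Lemma~\ref{lem:normal}. The other
component satisfies $\eta_n=(1+h\cos z_{*,n})\eta_{n+1}$. By
Lemma~\ref{lem:order}, $\cos z_{*,n}\to-1$ as $n\to+\infty$, so it grows unless
it is zero. Hence $\eta=0$ and the intersection is transverse.
Lemma~\ref{lem:gradientlike}(i) completes the proof.
\end{proof}

\section{Non-transverse intersections}
\label{sec:obstructions}

The following is a matrix form of the invariant-circle argument in
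\cite[Proposition~5.11]{BDO}.

\begin{proposition}[An invariant circle]\label{prop:circle}
Let $L=KA$, with $K$ positive definite and $A$ positive diagonal. Suppose that
$Lu=\lambda v$ for some $\lambda>0$ and distinct $u,v\in\{-1,1\}^N$. For every
$0<h<1/\rho_0(L)$, the map $z\mapsto z+hL\sin z$ has a heteroclinic orbit
carrying a nonzero adjoint solution that decays at both ends. In particular, it
is not Morse--Smale for any $h>0$.
\end{proposition}

\begin{proof}
Put $S=\diag(u_iv_i)$ and choose $p\in\{0,\pi\}^N$ with $D(p)=S$. On the circle
$z=p+tv$ we have $\sin z=(\sin t)u$ and $D(z)=(\cos t)S$. The circle is thus
invariant, with induced map $t\mapsto t+h\lambda\sin t$. Since
$LSv=\lambda v$, we have $h\lambda<1$, so there is an orbit $t_n$ from $0$ to
$\pi$.

The matrix $SL^T$ is similar to $K^{1/2}SAK^{1/2}$, which has a negative
eigenvalue $-\mu$, and $h\mu<1$. On the corresponding eigenline the adjoint
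equation is $\eta_n=(1-h\mu\cos t_n)\eta_{n+1}$. Its solutions decay at both
ends.
\end{proof}

\begin{corollary}[Limits of the criterion]\label{cor:limits}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $c>1$ there is a positive definite matrix $K$ with
$\sum_{j\ne i}|k_{ij}|\le ck_{ii}$ for all $i$ such that $z\mapsto z+hK\sin z$
is not Morse--Smale for any $h$.
\item The sinusoidal path with edge weights $2,9,11,8$ is not Morse--Smale for
any $h$.
\item Among unlabelled trees with $N$ edges, the proportion whose unit-weight
reduced map is Morse--Smale for some $h$ tends to zero as $N\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take a small $\lambda>0$ and
\[
 K=\begin{pmatrix}2-\lambda&1&1\\1&1+\lambda&0\\1&0&1+\lambda\end{pmatrix}.
\]
This matrix is positive definite for $0<\lambda<1$, and
$K(-1,1,1)^T=\lambda\one$. For (ii), the path matrix satisfies
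$KA\one=5(-1,1,1,1)^T$. Proposition~\ref{prop:circle} applies in both cases.

For (iii), consider a branch consisting of one edge from a root vertex,
followed by two paths of length two that start at the other end of this edge.
Suppose that a tree has two such branches at the same root. Orient all edges
from one bipartition class to the other, and put $K=B^TB$. Let $Y_0$ be the
space of edge vectors that are opposite on the two branches and zero elsewhere.
It is invariant under $K$. Ordering the five edges of a branch by distance from
the root, $K$ acts on $Y_0$ by the positive definite matrix
\[
 K_0=\begin{pmatrix}1&1&1&0&0\\1&2&1&1&0\\1&1&2&0&1\\0&1&0&2&0\\0&0&1&0&2
 \end{pmatrix},\qquad
 K_0\begin{pmatrix}-1\\1\\1\\-1\\-1\end{pmatrix}
 =\begin{pmatrix}1\\1\\1\\-1\\-1\end{pmatrix}.
\]
The image of $Y_0$ in $\T^N$ is an invariant torus, and the adjoint equation
along it preserves $Y_0$. For $h<1/\lambda_{\max}(K)$,
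Proposition~\ref{prop:circle} applied to $K_0$ therefore gives a nonzero
decaying adjoint solution of the full system. For larger $h$ the map is not a
diffeomorphism. By Schwenk's theorem \cite{Schwenk}, the proportion of trees
containing any prescribed rooted tree as a union of branches at a vertex tends
to one.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

For a nonsingular coupling matrix, row dominance alone implies Morse--Smale
dynamics wherever the map is a diffeomorphism. Neither symmetry nor the
sinusoidal form of the law is needed, and the dominance constant is sharp. For
singular irreducible matrices with the sine law, degenerate fixed points are
the only obstruction on a compact leaf. This decides all unit-weight rings, in
discrete and continuous time. Dominance is not necessary, since every
unit-weight star is Morse--Smale on its whole invertibility interval. Paths and
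stars are nevertheless exceptional among unit-weight trees.

The main remaining question from \cite{BDO} is whether every tree is
Morse--Smale for generic weights. Corollary~\ref{cor:limits}(ii) shows that
``generic'' cannot be replaced by ``all'', even for paths. We have not proved
or disproved the generic statement, and a complete list of the Morse--Smale
unit-weight trees is also unknown to us.

\end{document}
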